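\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C_\infty}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\title[A Kasner inequality for scalar curvature decay]{A Kasner inequality for the quadratic decay of scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M^n,g)$ be a complete oriented Riemannian manifold with $3\le n\le7$, whose cross-sections at infinity are essential and grow at least like $r^{a_1},\dots,r^{a_k}$ in $k$ circle directions. We prove that
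$$
\liminf_{r\to\infty}r^2R_g\le\max\Big\{0,\ 1-\sum_{i=1}^n x_i^2\Big\},
$$
where $x$ is the shortest vector in $\R^n$ with $\sum x_i=1$ and $x_j\ge a_j$ for $j\le k$. No bound on the Ricci or sectional curvature is assumed. The inequality is sharp whenever its right-hand side is positive, and its isotropic case is the critical constant $(n-1)/n$ in Gromov's decay conjecture. As a consequence, every number in $(0,(n-1)/n]$ is the exact critical constant of a bi-Lipschitz class of metrics on $\R^2\times\T^{n-2}$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $(M^n,g)$ be a complete connected noncompact Riemannian manifold, let $r_o$ be the distance from a point $o$, and set
$$
\cC(g)=\liminf_{r_o(x)\to\infty}r_o(x)^2R_g(x).
$$
Wang and Zhu \cite{WZ2} proved that if $R_g>0$ and $\cC(g)>(n-1)/n$, then $M$ has a complete metric of uniformly positive scalar curvature. On all other manifolds of positive scalar curvature the coefficient lies in $[0,(n-1)/n]$. We study what its position in this interval says about the geometry at infinity.

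The metrics
\begin{equation}\label{eq:kasner}
dr^2+\sum_{i=1}^{n-1}r^{2x_i}d\vartheta_i^2
\qquad\text{on }[1,\infty)\times\T^{n-1}
\end{equation}
suggest an answer. If $x_n$ is defined by $\sum_{i=1}^nx_i=1$, their scalar curvature is
\begin{equation}\label{eq:kasner-scal}
R=r^{-2}\Big(1-\sum_{i=1}^nx_i^2\Big).
\end{equation}
The coefficient equals $(n-1)/n$ only when all exponents are $1/n$, and it vanishes for Kasner's Ricci-flat metrics \cite{Kasner}. We show that arbitrary metrics obey the same trade-off between curvature and growth.

Let $1\le k\le n-1$ and $a=(a_1,\dots,a_k)\in\R^k$. There is a unique $b\in\R$ such that
\begin{equation}\label{eq:b}
\sum_{j=1}^kx_j+(n-k)b=1,\qquad\text{where }x_j=\max\{a_j,b\}.
\end{equation}
The vector $(x_1,\dots,x_k,b,\dots,b)$ is the shortest vector described in the abstract. We define the \emph{Kasner constant}
\begin{equation}\label{eq:K}
\cK(a)=1-\sum_{j=1}^kx_j^2-(n-k)b^2.
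\end{equation}

Growth is measured by maps to circles. Let $M$ be oriented, let $D\subset M$ be a compact smooth domain, put $E=M\setminus\operatorname{int}D$, and let $f=(f_1,\dots,f_k):E\to\R^k/\Z^k$ be smooth. We say that $f$ has \emph{growth exponents $a$} if
\begin{equation}\label{eq:growth}
|df_j|_g=O(r_o^{-a_j})\qquad(1\le j\le k).
\end{equation}
Let $\widehat E\to E$ be the $\Z^k$-covering induced by $f$. The lift of $f|_{\partial D}$ is a proper map to $\R^k$. The class of one of its regular fibres,
$$
z(f)\in H_{n-1-k}(\widehat E;\Z),
$$
is called the \emph{fibre class} of $f$.

\begin{theorem}\label{thm:main}
Let $3\le n\le7$, and let $(M^n,g)$ be complete, connected, noncompact and oriented. Suppose that $f$ has growth exponents $a\in\R^k$ and that
\begin{equation}\label{eq:hyp}
\cC(g)>\max\{0,\cK(a)\}.
\end{equation}
Then $z(f)$ is represented by a map from a closed oriented manifold $Z^{n-1-k}$, possibly empty, such that $Z\times\T^{k+1}$ admits a metric of positive scalar curvature.
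\end{theorem}

Call $z(f)$ \emph{toral} if it has nonzero degree under some continuous map $\widehat E\to\T^{n-1-k}$. In that case the conclusion contradicts the theorem of Schoen and Yau \cite{SY} on manifolds dominating tori. We obtain the Kasner inequality.

\begin{corollary}\label{cor:kasner}
Let $3\le n\le7$. If $f$ has growth exponents $a$ and $z(f)$ is toral, then
$$
\cC(g)\le\max\{0,\cK(a)\}.
$$
In particular, if $\cC(g)>0$ and $a_1=\dots=a_k$, then
\begin{equation}\label{eq:exponent}
a_1\le\frac1n+\sqrt{\frac{n-k}{kn}\Big(\frac{n-1}n-\cC(g)\Big)}.
\end{equation}
\end{corollary}

The recent preprint \cite{OpenAI} proves that a closed oriented manifold of positive scalar curvature is rationally inessential. Given that result, ``toral'' may be replaced by the condition that $z(f)$ has nonzero image in the rational homology of some aspherical space. This holds, for example, when $k=1$, $E$ deformation retracts onto a closed connected aspherical manifold $\partial D$, and $f$ is not null-homotopic. Nothing else below depends on \cite{OpenAI}.

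The inequality is sharp, and it determines the critical constant in a continuum of bi-Lipschitz classes.

\begin{theorem}\label{thm:sharp}
Let $3\le n\le7$ and $\cK(a)>0$. There is a complete metric $g_a$ of positive scalar curvature on $\R^2\times\T^{n-2}$, carrying a map with growth exponents $a$ and toral fibre class, such that
$$
\cC(g)\le\cC(g_a)=\cK(a)
$$
for every metric $g$ that is bi-Lipschitz to $g_a$. Every number in $(0,(n-1)/n]$ occurs as $\cK(a)$, already with $k=1$.
\end{theorem}

When one circle grows linearly, no positive coefficient is possible.

\begin{corollary}\label{cor:codim2}
Let $3\le n\le7$, and let $M$ be as in Theorem \ref{thm:main}. Let $\Phi:M\to\R^2$ be a smooth Lipschitz map with $|\Phi|\ge c\,r_o$ outside a compact set, for some $c>0$. If a regular fibre of $\Phi$ has nonzero degree under some map $M\to\T^{n-2}$, then $\cC(g)\le0$.
\end{corollary}

\subsection{Quadratic decay and earlier results}

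Gromov \cite[Section 3.6.1]{Gromov} conjectured that a single dimensional constant separates two regimes. Above it, quadratic decay should force the existence of a uniformly positive metric. Below it, every coefficient should be attainable. Chen \cite{Chen} proposed the value $(n-1)/n$, proved the first of these statements in dimension three, and gave the warped product examples that show its sharpness. Wang and Zhu proved the statement for $4\le n\le7$ in \cite{WZ1} and in all dimensions in \cite{WZ2}. When all $a_j\le1/n$ we have $\cK(a)=(n-1)/n$, and Corollary \ref{cor:kasner} follows from those works.

Band width estimates \cite{GromovMetric,Zeidler} also bound the coefficient under topological hypotheses, and Orikasa \cite{Orikasa} relates decay to linking at infinity. Lott \cite{Lott} uses the area growth of cross-sections to obstruct nonnegative scalar curvature in dimension three. The closest result in method that we know of is the systolic inequality of Brendle and Hung \cite{BH}, which uses weighted minimal slicing to compare the mean curvature of a toral boundary with the length of one circle direction. We know of no earlier bound that treats several directions with their individual rates.

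Our results have two limits. First, the growth hypothesis is geometric. Theorem \ref{thm:sharp} shows that the attainability statement in Gromov's conjecture fails within bi-Lipschitz classes. We do not determine the supremum of $\cC$ over all metrics on a given manifold. Section \ref{sec:sharp} describes a case where we expect the topology to force the growth, but we have not proved this. Second, unlike \cite{WZ2}, we need $n\le7$, because we use uniform curvature estimates for minimizing hypersurfaces.

\subsection{Outline of the proof}

We use the weighted slicing of Schoen--Yau \cite{SY} and Gromov--Lawson \cite{GL}, together with Gromov's $\mu$-bubbles \cite{Gromov,CL,Zhu}. Ordinarily the weight on a stable slice is a first eigenfunction, about whose size nothing is known. Here the weights must record how fast the circles grow.

To achieve this, we place each slice in a monotone periodic family of $\mu$-bubbles, and take as weight the speed $N_j$ with which the slice moves in the family. Such families appear as level sets in total variation denoising \cite{CCN}. Differentiating at almost every parameter is in the spirit of Struwe's monotonicity argument \cite{Struwe}.

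The family sweeps out the manifold once per period. For a suitable parameter, this bounds every product $N_1\cdots N_j$ from above over a fixed compact region. At a large distance $L$, the Jacobi equation adds a positive multiple of $L^{a_j-2}/N_j$ to the scalar curvature. So either $N_j$ has grown to about $L^{a_j}$, or there is a large surplus of curvature.

On the last slice we take a $\mu$-bubble whose prescribed mean curvature depends on the weights,
$$
\mu\sim r^{-\gamma}N_1^{-c_1}\cdots N_k^{-c_k}.
$$
The derivatives of the $N_j$ are absorbed by the second fundamental form of the warped product. The best exponents $c_j$ and $\gamma$ produce the constant $\cK(a)$.

\subsection*{Organization of the paper}
Section \ref{sec:warped} contains the curvature identity and the algebraic inequality. Section \ref{sec:family} constructs the periodic family and its Jacobi field, and Section \ref{sec:slicing} iterates the construction. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and the remaining statements in Section \ref{sec:sharp}.

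\section{Warped slices and the Kasner constant}\label{sec:warped}

Let $(\Sigma,g_\Sigma)$ be a Riemannian manifold with positive smooth functions $N_1,\dots,N_j$, and put $w=N_1\cdots N_j$. We write $R(\Sigma;N_1,\dots,N_j)$ for the scalar curvature of
$$
\widehat g=g_\Sigma+\sum_{i=1}^jN_i^2d\vartheta_i^2
\qquad\text{on }\Sigma\times\T^j,
$$
regarded as a function on $\Sigma$.

Let $\Gamma\subset\Sigma$ be a hypersurface with unit normal $\nu$, second fundamental form $A=\nabla\nu$ and mean curvature $H$. Set $y_i=\partial_\nu\log N_i$. Suppose that
\begin{equation}\label{eq:pmc}
H+\sum_{i=1}^jy_i=h\qquad\text{on }\Gamma
\end{equation}
for some $h\in C^\infty(\Sigma)$. The left-hand side is the mean curvature of $\widehat\Gamma=\Gamma\times\T^j$, whose second fundamental form satisfies $|\widehat A|^2=|A|^2+\sum y_i^2$. The linearization of \eqref{eq:pmc} under normal variations is
$$
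\cJ u=-\Delta_{\widehat\Gamma}u-\big(\Ric_{\widehat g}(\nu,\nu)+|\widehat A|^2+\partial_\nu h\big)u,
\qquad u\in C^\infty(\Gamma).
$$

\begin{lemma}\label{lem:identity}
For every positive $N\in C^\infty(\Gamma)$,
\begin{equation}\label{eq:identity}
R(\Gamma;N_1,\dots,N_j,N)=R(\Sigma;N_1,\dots,N_j)+|A|^2+\sum_{i=1}^jy_i^2+h^2+2\partial_\nu h+\frac{2\cJ N}N.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side is $R_{\widehat\Gamma}-2\Delta_{\widehat\Gamma}N/N$. By the Gauss equation,
$$
2\Ric_{\widehat g}(\nu,\nu)+2|\widehat A|^2=R_{\widehat g}-R_{\widehat\Gamma}+|\widehat A|^2+h^2.
$$
Substituting this into the definition of $\cJ$ gives \eqref{eq:identity}.
\end{proof}

Now let $a_1\ge\dots\ge a_k$, and let $b$ and $x_j$ be given by \eqref{eq:b}. Since $x_j\ge b$, we have $b\le1/n$. Define
\begin{equation}\label{eq:constants}
p=1-b>0,\qquad c_j=\frac{x_j-b}p,\qquad\beta=\frac{\cK(a)}{p^2}.
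\end{equation}
Then $c_1\ge\dots\ge c_k\ge0$.

\begin{lemma}\label{lem:algebra}
We have
\begin{equation}\label{eq:sumca}
\sum_{j=1}^kc_ja_j=1-\frac{\cK(a)}p.
\end{equation}
Moreover, let $A$ be a symmetric matrix of size $m=n-k-1$ with trace $H$, let $y_1,\dots,y_k\in\R$, and put $\mu=H+\sum y_j$. Then
\begin{equation}\label{eq:quadratic}
|A|^2+\sum_{j=1}^ky_j^2+\mu^2-2\mu\sum_{j=1}^kc_jy_j\ge\beta\mu^2.
\end{equation}
\end{lemma}

\begin{proof}
If $c_j\ne0$, then $a_j=x_j$. Hence \eqref{eq:b} and \eqref{eq:K} give
$$
p\sum c_ja_j=\sum x_j^2-b\big(1-(n-k)b\big)=p-\cK(a),
$$
which is \eqref{eq:sumca}. Next,
$$
y_j^2\ge\frac{2x_j}p\mu y_j-\frac{x_j^2}{p^2}\mu^2,
\qquad
|A|^2\ge\frac{2b}p\mu H-\frac{mb^2}{p^2}\mu^2.
$$
The second inequality also holds for $m=0$. Since $x_j/p-c_j=b/p$, the left-hand side of \eqref{eq:quadratic} is at least
$$
\frac{\mu^2}{p^2}\Big(p^2+2bp-\sum x_j^2-mb^2\Big).
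$$
As $p^2+2bp=1-b^2$, the bracket equals $\cK(a)$.
\end{proof}

\section{Periodic $\mu$-bubbles and their Jacobi fields}\label{sec:family}

Let $\Sigma$ be a closed oriented Riemannian manifold, possibly disconnected, with $2\le\dim\Sigma\le7$. Let $w=N_1\cdots N_j$ be as in Section \ref{sec:warped}, and let $\phi:\Sigma\to\R/\Z$ be smooth. Put
$$
\widetilde\Sigma=\{(x,\tau)\in\Sigma\times\R:\tau\equiv\phi(x)\bmod\Z\},\qquad F(x,\tau)=\tau.
$$
Then $\widetilde\Sigma\to\Sigma$ is a $\Z$-covering and $F$ is proper. Fix $s>0$. For $t\in\R$ set $h_t=s(t-F)$, and for a set $\Omega\subset\widetilde\Sigma$ of finite perimeter define
$$
\cA_t(\Omega)=\int_{\partial^*\Omega}w-\int_{\widetilde\Sigma}\big(\chi_\Omega-\chi_{\{F<t\}}\big)h_tw.
$$
The second term, including its sign, equals $\int_{\Omega\triangle\{F<t\}}|h_t|w$ and is nonnegative. A minimizer therefore exists, by local compactness and lower semicontinuity.

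We use the following facts from the regularity theory of almost minimizing boundaries in ambient dimension at most seven \cite{Tamanini,Maggi,Morgan}.
\begin{enumerate}
\item[(R1)] The boundary of a minimizer is a smooth hypersurface satisfying \eqref{eq:pmc} with $h=h_t$.
\item[(R2)] Near each of its points, this boundary is a single graph at a definite scale, with bounds on all derivatives. The scale and the bounds depend only on the local geometry of the ambient manifold, on local bounds for $h_t$ and its derivatives, and on local bounds for the derivatives of $\log w$.
\item[(R3)] If minimizers converge in $L^1$ and their data converge smoothly, then their boundaries converge locally smoothly with multiplicity one.
\end{enumerate}

To apply (R2) we need a bound for $h_t$ on the boundary.

\begin{lemma}\label{lem:ball}
Let $\Omega$ minimize $\cA_t$, and let $x\in\partial\Omega$. Then $|h_t(x)|\le M_0$, where $M_0$ depends only on bounds near $x$ for the curvature, the injectivity radius, $|d\log w|$ and $|dh_t|$.
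\end{lemma}

\begin{proof}
Let $B$ be a geodesic ball about $x$ of small radius $r_*$, and let $Y=\nabla d_x^2/(2r_*)$. Then $|Y|\le1$ in $B$, and $Y$ is the outward normal on $\partial B$. Also $\Div(wY)\le M_1w$ in $B$, with $M_1$ controlled by the stated data. For almost every choice of $r_*$, the divergence theorem on $B\setminus\Omega$ gives
$$
\cA_t(\Omega\cup B)-\cA_t(\Omega)\le\int_{B\setminus\Omega}(M_1-h_t)w.
$$
If $h_t>M_1$ on $B$, minimality forces $B\subset\Omega$ up to a null set, which contradicts $x\in\partial\Omega$. Applying the same argument to the complement shows that $h_t<-M_1$ cannot hold throughout $B$ either. Hence $|h_t(x)|\le M_1+r_*\sup_B|dh_t|$.
\end{proof}

In particular $\partial\Omega$ is compact, and $\Omega$ agrees with $\{F<t\}$ outside a compact set. Thus $\partial\Omega$ is homologous in $\widetilde\Sigma$ to a regular level set of $F$.

\begin{proposition}\label{prop:family}
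Let $\zeta\ge0$ be a continuous function on $\Sigma$. There are $t\in(0,1)$, a minimizer $\Omega$ of $\cA_t$, and a positive smooth function $N$ on $\Gamma=\partial\Omega$ such that
\begin{equation}\label{eq:jacobi}
\cJ N=s,\qquad\int_\Gamma\zeta Nw\le\int_\Sigma\zeta w.
\end{equation}
\end{proposition}

\begin{proof}
Let $t<t'$, and let $\Omega$ and $\Omega'$ minimize $\cA_t$ and $\cA_{t'}$. Submodularity of the perimeter gives
$$
\cA_t(\Omega\cap\Omega')+\cA_{t'}(\Omega\cup\Omega')
\le\cA_t(\Omega)+\cA_{t'}(\Omega')-s(t'-t)\int_{\Omega\setminus\Omega'}w.
$$
Therefore $\Omega\subset\Omega'$. Choose a minimizer $\Omega_t$ for each $t\in[0,1)$, and let $\Omega_1$ be the image of $\Omega_0$ under the deck transformation $\tau\mapsto\tau+1$. It minimizes $\cA_1$. The function
$$
v_\zeta(t)=\int_{\Omega_t\setminus\Omega_0}\zeta w
$$
is nondecreasing on $[0,1]$. The translates of $\Omega_1\setminus\Omega_0$ tile $\widetilde\Sigma$, so $v_\zeta(1)=\int_\Sigma\zeta w$. Define $v_1$ in the same way with $\zeta$ replaced by $1$.

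Monotone functions are differentiable almost everywhere, and $\int_0^1v_\zeta'\le v_\zeta(1)$. We may therefore fix $t\in(0,1)$ at which both functions are differentiable and
$$
v_\zeta'(t)\le\int_\Sigma\zeta w.
$$
Put $\Gamma=\partial\Omega_t$.

As $t'\downarrow t$, continuity of $v_1$ at $t$ gives $\Omega_{t'}\to\Omega_t$ in $L^1$. By Lemma \ref{lem:ball} the boundaries stay in a fixed compact set. By (R3), $\partial\Omega_{t'}$ is then the normal graph over $\Gamma$ of a function $u_{t'}\ge0$ that tends smoothly to zero. Subtract the equations \eqref{eq:pmc} for the two hypersurfaces and use $h_{t'}=h_t+s(t'-t)$. This gives
$$
\cJ_{t'}\Big(\frac{u_{t'}}{t'-t}\Big)=s,
$$
where the $\cJ_{t'}$ are linear elliptic operators whose coefficients converge smoothly to those of $\cJ$. Also
$$
v_1(t')-v_1(t)=(1+o(1))\int_\Gamma u_{t'}w,
$$
so the quotients $u_{t'}/(t'-t)$ are bounded in $L^1(\Gamma)$.

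By the local maximum principle and Schauder estimates \cite[Chapters 6 and 9]{GT}, a subsequence of these quotients converges smoothly to a function $N\ge0$ with $\cJ N=s$. At a zero of $N$ we would have $\cJ N\le0$, so $N>0$. Finally, $\int_\Gamma\zeta Nw=v_\zeta'(t)$, which proves \eqref{eq:jacobi}.
\end{proof}

\section{Iterated slicing}\label{sec:slicing}

Let $(M,g)$ and $f$ be as in Theorem \ref{thm:main}. Fix a smooth proper function $\rho\ge1$ on $M$ with $|d\rho|\le1$, and a regular value $\rho_*$ with $\{\rho\ge\rho_*\}\subset E$. Put $\rho_1=\rho_*+2k+3$ and
$$
U_j=\{|\rho-\rho_1|<2(k-j)+2\}\qquad(0\le j\le k).
$$
These sets are relatively compact, and $U_0\Supset U_1\Supset\dots\Supset U_k$.

Let $T>\rho_1+2k+3$ be a regular value, and let $V=\{\rho_*\le\rho\le T\}$. By doubling, we embed $V$ isometrically in a closed oriented Riemannian manifold $X$ to which $f|_V$ extends smoothly. Let $\widehat X$ be the $\Z^k$-covering induced by the extension.

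\begin{proposition}\label{prop:slicing}
There is a constant $B$, independent of $T$ and $X$, with the following property. For all $s_1,\dots,s_k\in(0,1]$ there are a closed oriented Riemannian manifold $\Sigma^{n-k}$, an isometric immersion $\Sigma\to\widehat X$, and positive functions $N_1,\dots,N_k$ on $\Sigma$ such that:
\begin{enumerate}
\item up to sign, $\Sigma$ is homologous to a regular fibre of the lifted map $\widehat X\to\R^k$;
\item at the points of $\Sigma$ over $V$,
\begin{equation}\label{eq:slicecurv}
R(\Sigma;N_1,\dots,N_k)\ge R_g+\sum_{j=1}^k2s_j\Big(\frac1{N_j}-|df_j|_g\Big);
\end{equation}
\item at the points of $\Sigma$ over $U_k$,
\begin{equation}\label{eq:corebound}
N_1\cdots N_j\le B\qquad(1\le j\le k).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\Sigma_0=X$ and $w_0=1$. Suppose that $\Sigma_{j-1}$, an isometric immersion $\Sigma_{j-1}\to X$, and $N_1,\dots,N_{j-1}$ have been constructed, and put $w_{j-1}=N_1\cdots N_{j-1}$. Choose a continuous $\zeta_j:X\to[0,1]$ that is supported in $U_{j-1}$ and equals one on the $1$-neighbourhood of $U_j$. Apply Proposition \ref{prop:family} to $\Sigma_{j-1}$, with $s=s_j$ and with $\phi$ and $\zeta$ the pullbacks of $f_j$ and $\zeta_j$. Denote the resulting hypersurface and function by $\Sigma_j$ and $N_j$, and pull the earlier $N_i$ back to $\Sigma_j$. We take $\Sigma=\Sigma_k$.

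By construction, $\Sigma_j$ maps to the $\Z^j$-covering of $X$ induced by $(f_1,\dots,f_j)$. Suppose that $\Sigma_{j-1}$ is homologous to a regular fibre in the previous covering. Lift this homology and intersect it with a generic level set of the lift of $f_j$. Since $\Sigma_j$ is homologous in $\widetilde\Sigma_{j-1}$ to such a level set, (1) follows by induction.

In the $j$th step we have $|\partial_\nu h_t|\le s_j|df_j|_g$ and $\cJ N_j=s_j$. Hence (2) follows by applying Lemma \ref{lem:identity} $k$ times and discarding the squares.

For (3), call a constant \emph{uniform} if it is independent of $T$, $X$ and $s_1,\dots,s_k$. We prove the following statements by induction on $j$.
\begin{enumerate}
\item[(a)] Over $U_j$, the injectivity radius of $\Sigma_j$ is uniformly bounded below. The curvature of $\Sigma_j$ and its derivatives are uniformly bounded there, as are all derivatives of positive order of the immersion and of $\log N_1,\dots,\log N_j$.
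\item[(b)] The integral of $w_j$ over the part of $\Sigma_j$ above the $1$-neighbourhood of $U_j$ is at most $\operatorname{Vol}_g(U_0)$, for $j\ge1$.
\end{enumerate}
Statement (a) is clear for $j=0$, and (b) follows from the second part of \eqref{eq:jacobi} by induction.

Assume (a) for $j-1$, and let $x\in\Sigma_j$ lie over $U_j$. A ball of uniform radius about $x$ in $\widetilde\Sigma_{j-1}$ lies over $U_{j-1}$. Since $s_j\le1$, the derivatives of $h_t$ are uniformly bounded on this ball, and Lemma \ref{lem:ball} bounds $h_t$ itself. By (R2), $\Sigma_j$ is a graph near $x$ with uniform estimates. In particular, $\cJ$ has uniformly bounded coefficients on a ball of uniform radius about $x$ in $\Sigma_j$.

It remains to estimate $N_j$. On a smaller ball of uniform radius, $\cJ$ satisfies the maximum principle. Let $\psi\ge0$ be a standard bump function on that ball, so that $\cJ\psi\le C$ with $C$ uniform. Comparing $N_j$ with $s_j\psi/C$ gives $N_j\ge cs_j$ near $x$, with $c>0$ uniform. Thus $N_j$ solves the homogeneous equation
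$$
(\cJ-s_j/N_j)N_j=0,
$$
whose coefficients are uniformly bounded. By Harnack's inequality, $N_j$ is comparable to $N_j(x)$ near $x$. Schauder estimates for $\cJ N_j=s_j$ now give $|\nabla^\ell N_j|\le C_\ell N_j$ for all $\ell$. This proves (a) for $j$.

These estimates show that $w_j$ is comparable to $w_j(x)$ on a ball about $x$ whose volume is uniformly bounded below. By (b), $w_j(x)$ is uniformly bounded above. Since $U_k\subset U_j$, this gives \eqref{eq:corebound}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After relabelling we may assume that $a_1\ge\dots\ge a_k$. Condition \eqref{eq:growth} persists when the $a_j$ are decreased. The function $\cK$ is continuous and equals $(n-1)/n$ once all $a_j\le1/n$. Subtracting a common constant from the $a_j$ if necessary, we may therefore assume that
$$
0<\cK(a)<\cC(g).
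$$
Then $a_j<1$ for all $j$, and the constant $\beta$ in \eqref{eq:constants} is positive.

\smallskip\noindent\emph{Step 1: choice of constants.}
Choose $C_0$ and $\delta>0$ with
$$
\cK(a)<C_0<C_0+2\delta<\cC(g).
$$
Smoothing and slightly rescaling the distance function, as in \cite[Lemma 2.1]{WZ2}, gives a smooth proper function $\rho\ge1$ with $|d\rho|\le1$ that is comparable to $r_o$ at infinity. We can arrange that, for a large regular value $\rho_*$ and some $K$,
\begin{equation}\label{eq:background}
R_g\ge(C_0+2\delta)\rho^{-2},\qquad|df_j|\le K\rho^{-a_j}
\qquad\text{on }\{\rho\ge\rho_*\}\subset E.
\end{equation}
Let $\rho_1$, $U_k$ and $B$ be as in Section \ref{sec:slicing}.

Write $\beta=\beta'+\beta''$ with $\beta',\beta''>0$, taking $\beta''$ so small that
$$
\gamma:=\sqrt{\beta'C_0}>\sqrt{\beta\,\cK(a)}=\frac{\cK(a)}p.
$$
By \eqref{eq:sumca},
\begin{equation}\label{eq:kappa}
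\kappa:=\gamma+\sum_{j=1}^kc_ja_j-1>0.
\end{equation}

Let $\eta:[0,\infty)\to[0,1]$ be smooth, equal to zero near $0$ and to one on $[1,\infty)$. The solution of
\begin{equation}\label{eq:riccati}
2\dot\lambda=2\lambda+\lambda^2+C_0\eta,\qquad\lambda(0)=0,
\end{equation}
vanishes near $0$ and tends to $+\infty$ at a finite time $t_*$. Put $\Theta=3e^{t_*}$, and choose $\varepsilon\in(0,1]$ such that
$$
2K\varepsilon\sum_{j=1}^k\Theta^{2-a_j}\le\delta.
$$

\smallskip\noindent\emph{Step 2: the slice.}
Let $L$ be a large number, to be fixed in Step 4. Apply Proposition \ref{prop:slicing} with $T>\Theta L$ and
$$
s_j=\varepsilon L^{a_j-2}.
$$
For $\rho_*\le\rho\le\Theta L$, the bounds \eqref{eq:background} give
$$
\sum2s_j|df_j|\le2K\varepsilon\rho^{-2}\sum(\rho/L)^{2-a_j}\le\delta\rho^{-2}.
$$
Write $R_N=R(\Sigma;N_1,\dots,N_k)$. In the same range, \eqref{eq:slicecurv} becomes
\begin{equation}\label{eq:RN}
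R_N\ge(C_0+\delta)\rho^{-2}+2\varepsilon L^{-2}(Q-1),
\qquad Q:=1+\sum_{j=1}^k\frac{L^{a_j}}{N_j}.
\end{equation}
Set $c_{k+1}=0$ and
$$
P=\prod_{j=1}^kN_j^{-c_j}=\prod_{j=1}^k(N_1\cdots N_j)^{-(c_j-c_{j+1})}.
$$
Since $c_j\ge c_{j+1}$, estimate \eqref{eq:corebound} gives
\begin{equation}\label{eq:Pcore}
P\ge B^{-c_1}\qquad\text{over }U_k.
\end{equation}

\smallskip\noindent\emph{Step 3: the prescribed mean curvature.}
Choose $\rho_-\in(\rho_1-1,\rho_1)$ and $L'\in(2L,3L)$ so that $\rho_-$ and $\rho_+=e^{t_*}L'$ are regular values of $\rho$ on both $V$ and $\Sigma$. Let $W\subset\Sigma$ be the compact band lying over $\{\rho_-\le\rho\le\rho_+\}$.

Fix a smooth function $\xi_0:(0,\infty)\to[1,\infty)$ that equals $1/u$ for small $u$ and equals $1$ for $u\ge1$. Then $|\xi_0'|\le K_1\xi_0^2$ for some $K_1$. Put $\xi(\rho)=\xi_0(\rho-\rho_-)$. By \eqref{eq:Pcore}, there is a constant $\Lambda$, independent of $L$, such that
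\begin{equation}\label{eq:mu1}
\mu_1:=\Lambda\rho^{-\gamma}P\ge\frac{2K_1}{\beta''}\qquad\text{over }U_k.
\end{equation}

Let $c=\sum c_j$, and fix an integer $q\ge\max\{2,2c\}$. Let $\chi_0$ be a smooth nonincreasing function that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, with $|\chi_0'|\le2$. Put $\chi(\rho)=\chi_0(\rho/L)^q$, so that
\begin{equation}\label{eq:chi}
|\chi'|\le2qL^{-1}\chi^{1-1/q}.
\end{equation}
On the interior of $W$ define
$$
\mu=
\begin{cases}
\xi(\rho)\chi(\rho)\mu_1,&\rho_-<\rho\le L',\\[2pt]
-\rho^{-1}\lambda\big(\log(\rho/L')\big),&L'\le\rho<\rho_+.
\end{cases}
$$
This function is smooth. It tends to $+\infty$ at $\{\rho=\rho_-\}$ and to $-\infty$ at $\{\rho=\rho_+\}$.

Since $\dim W\le7$, there is a smooth closed minimizing $\mu$-bubble $Z$ in the interior of $W$ for the weight $w_k=N_1\cdots N_k$; see \cite[Proposition 2.1]{Zhu} and \cite[Proposition 12]{CL}. It is homologous in $W$ to $W\cap\{\rho=\rho_-\}$, it satisfies \eqref{eq:pmc} with $h=\mu$, and its operator $\cJ$ is nonnegative. When $k=n-1$, the band is one-dimensional and $Z$ is a finite set.

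Intersect the homology in Proposition \ref{prop:slicing}(1) with the preimage of $\{\rho=\rho_-\}$. This shows that $Z$, suitably oriented, represents $z(f)$ in $\widehat E$.

Let $N_{k+1}>0$ be a first eigenfunction of $\cJ$ on each component of $Z$. By Lemma \ref{lem:identity}, the scalar curvature $R_Z=R(Z;N_1,\dots,N_{k+1})$ of the warped metric on $Z\times\T^{k+1}$ satisfies
\begin{equation}\label{eq:RZ}
R_Z\ge R_N+|A|^2+\sum_{j=1}^ky_j^2+\mu^2+2\partial_\nu\mu.
\end{equation}

\smallskip\noindent\emph{Step 4: positivity.}
Where $\rho\ge L'$, equation \eqref{eq:riccati} gives $2|d\mu|\le\mu^2+C_0\rho^{-2}$. There $R_Z\ge\delta\rho^{-2}$, by \eqref{eq:RN} and \eqref{eq:RZ}.

Now let $\rho\le L'$. Differentiating $\mu$ and using $|d\rho|\le1$ gives
$$
\partial_\nu\mu\ge-\mu\sum c_jy_j-\frac{\gamma\mu}\rho-\frac{|\xi'|}\xi\mu-\xi|\chi'|\mu_1.
$$
We insert this in \eqref{eq:RZ} and apply \eqref{eq:quadratic}. The definition of $\gamma$ gives $2\gamma\mu/\rho\le\beta'\mu^2+C_0\rho^{-2}$. Together with \eqref{eq:RN}, this yields
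\begin{equation}\label{eq:final}
R_Z\ge\delta\rho^{-2}+2\varepsilon L^{-2}(Q-1)+\beta''\mu^2-\frac{2|\xi'|}\xi\mu-2\xi|\chi'|\mu_1.
\end{equation}
For large $L$, the last two terms have disjoint supports.

The first of them is supported over $U_k$, where $\mu=\xi\mu_1$. By \eqref{eq:mu1},
$$
\frac{2|\xi'|}\xi\mu\le2K_1\xi\mu\le\beta''\mu^2.
$$

The second is supported where $L\le\rho\le2L$. There $\xi=1$ and $\mu=\chi\mu_1$. Put $\sigma=2/(q+1)$. By \eqref{eq:chi} and Young's inequality,
$$
2|\chi'|\mu_1\le4qL^{-1}\mu^{1-1/q}\mu_1^{1/q}\le\beta''\mu^2+K_2L^{-2}(L\mu_1)^\sigma,
$$
where $K_2$ depends only on $q$ and $\beta''$. By \eqref{eq:kappa},
$$
L\mu_1\le\Lambda L^{-\kappa}\prod_{j=1}^k\Big(\frac{L^{a_j}}{N_j}\Big)^{c_j}\le\Lambda L^{-\kappa}Q^c.
$$
Since $\sigma c\le1$ and $Q\ge1$, we obtain
$$
2|\chi'|\mu_1\le\beta''\mu^2+K_2\Lambda^\sigma L^{-\kappa\sigma}L^{-2}Q.
$$
On the same region,
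$$
\tfrac12\delta\rho^{-2}+2\varepsilon L^{-2}(Q-1)\ge\min\{\delta/8,2\varepsilon\}\,L^{-2}Q.
$$
The constants $K_2$, $\Lambda$, $\delta$ and $\varepsilon$ do not depend on $L$. We can therefore fix $L$ so large that
$$
K_2\Lambda^\sigma L^{-\kappa\sigma}\le\min\{\delta/8,2\varepsilon\}.
$$
Then \eqref{eq:final} gives $R_Z\ge\frac12\delta\rho^{-2}>0$ on all of $Z$. This proves Theorem \ref{thm:main}.
\end{proof}

\section{Sharpness and applications}\label{sec:sharp}

\begin{proof}[Proof of Corollary \ref{cor:kasner}]
Suppose that \eqref{eq:hyp} holds. Theorem \ref{thm:main} then gives a closed oriented $n$-manifold $Z\times\T^{k+1}$ of positive scalar curvature. Since $z(f)$ is toral, one of its components maps to $\T^n$ with nonzero degree. This is impossible for $n\le7$ by \cite{SY}.

If $a_1=\dots=a_k\ge1/n$, then $b=(1-ka_1)/(n-k)$ and
\begin{equation}\label{eq:Kequal}
\cK(a)=\frac{n-1}n-\frac{kn}{n-k}\Big(a_1-\frac1n\Big)^2.
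\end{equation}
This gives \eqref{eq:exponent}. If the common exponent is less than $1/n$, then $\cK(a)=(n-1)/n$ and \eqref{eq:exponent} is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take the metric \eqref{eq:kasner} with the exponents $x_1,\dots,x_k$ from \eqref{eq:b} and all remaining exponents equal to $b$. The sum of its $n-1$ exponents is $p=1-b$. Its scalar curvature is therefore
$$
r^{-2}\Big(2p-p^2-\sum_{j=1}^kx_j^2-(n-1-k)b^2\Big)=\cK(a)r^{-2}>0.
$$
This is unaffected if one of the circles is rescaled by a constant.

Make one circle so short at $r=1$ that it bounds a spherical cap $\Delta$ whose boundary has geodesic curvature greater than $p$. Attach $\Delta\times\T^{n-2}$ with the product metric. Both pieces have positive scalar curvature, and the sum of their outward mean curvatures along the seam is positive. The metric can therefore be smoothed near the seam with positive scalar curvature \cite{BaerHanke}.

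The result is a complete metric $g_a$ on $\R^2\times\T^{n-2}$ with $r_o=r+O(1)$. Hence $\cC(g_a)=\cK(a)$. The first $k$ angular coordinates define a map $f$ with $|df_j|=O(r^{-x_j})$. Since $x_j\ge a_j$, this map has growth exponents $a$, and its fibre class is toral.

Condition \eqref{eq:growth} is invariant under bi-Lipschitz changes of the metric. Thus Corollary \ref{cor:kasner} gives $\cC(g)\le\cK(a)$ for every $g$ bi-Lipschitz to $g_a$. Finally, by \eqref{eq:Kequal} with $k=1$, the constant $\cK(a_1)$ runs through $(0,(n-1)/n]$ as $a_1$ runs through $[1/n,1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:codim2}]
Let $D$ be the preimage under $\Phi$ of a large generic disc, and put $f=\arg\Phi/(2\pi)$. Then $|df|=O(r_o^{-1})$. The regular fibres of $f|_{\partial D}$ are regular fibres of $\Phi$, so $z(f)$ is toral. By \eqref{eq:Kequal} with $k=1$, we have $\cK(1)=0$. The claim follows from Corollary \ref{cor:kasner}.
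\end{proof}

We close with an example in which the fibre class is nonzero only in the covering. Let $Y$ be the Heisenberg nilmanifold, with invariant coframe $dx$, $dy$, $dz-x\,dy$. For $\ell>1$, the metric
$$
dr^2+\ell^2r\,(dx^2+dy^2)+(dz-x\,dy)^2
\qquad\text{on }[1,\infty)\times Y
$$
has scalar curvature $\frac12(1-\ell^{-4})r^{-2}$. The map $f=(x,y)$ has growth exponents $(\frac12,\frac12)$. Its fibre class generates the first homology of the $\Z^2$-covering, which is homotopy equivalent to a circle, so it is toral. For $n=4$ we have $\cK(\frac12,\frac12)=\frac12$.

Consequently, $\frac12$ is the exact supremum of $\cC$ among complete metrics on this end for which the two base directions grow at least like $r^{1/2}$. We expect the twisting of $Y$ to make the growth assumption unnecessary. This remains open.

\begin{thebibliography}{99}

\bibitem{BaerHanke} C. B\"ar and B. Hanke, \emph{Boundary conditions for scalar curvature}, in Perspectives in Scalar Curvature, Vol. 2, World Scientific, 2023.

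\bibitem{BH} S. Brendle and P.-K. Hung, \emph{Systolic inequalities and the Horowitz--Myers conjecture}, arXiv:2406.04283.

\bibitem{CCN} V. Caselles, A. Chambolle and M. Novaga, \emph{The discontinuity set of solutions of the TV denoising problem and some extensions}, Multiscale Model. Simul. 6 (2007).

\bibitem{Chen} S. Chen, \emph{Optimal decay constant for complete manifolds of positive scalar curvature with quadratic growth}, preprint.

\bibitem{CL} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024).

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GromovMetric} M. Gromov, \emph{Metric inequalities with scalar curvature}, Geom. Funct. Anal. 28 (2018).

\bibitem{Gromov} M. Gromov, \emph{Four lectures on scalar curvature}, in Perspectives in Scalar Curvature, Vol. 1, World Scientific, 2023.

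\bibitem{GL} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58 (1983).

\bibitem{Kasner} E. Kasner, \emph{Geometrical theorems on Einstein's cosmological equations}, Amer. J. Math. 43 (1921).

\bibitem{Lott} J. Lott, \emph{Remark about scalar curvature on certain noncompact manifolds}, arXiv:2601.02726.

\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Morgan} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem{OpenAI} OpenAI, \emph{Positive scalar curvature forces rational inessentiality}, preprint, September 2026, github.com/openai/math.

\bibitem{Orikasa} S. Orikasa, \emph{Linking at infinity and scalar curvature decay on non-compact manifolds}, arXiv:2604.06547.

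\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979).

\bibitem{Struwe} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988).

\bibitem{Tamanini} I. Tamanini, \emph{Boundaries of Caccioppoli sets with H\"older-continuous normal vector}, J. Reine Angew. Math. 334 (1982).

\bibitem{WZ1} Z. Wang and J. Zhu, \emph{Quadratic scalar curvature decay and uniform positivity in dimensions four through seven}, arXiv:2609.03676.

\bibitem{WZ2} Z. Wang and J. Zhu, \emph{Uniform positive scalar curvature from supercritical quadratic decay}, arXiv:2610.05933.

\bibitem{Zeidler} R. Zeidler, \emph{Band width estimates via the Dirac operator}, J. Differential Geom. 122 (2022).

\bibitem{Zhu} J. Zhu, \emph{Width estimate and doubly warped product}, Trans. Amer. Math. Soc. 374 (2021).

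\end{thebibliography}

\end{document}
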